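\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\let\mc\mathcal
\let\al\alpha
\let\eps\varepsilon
\let\ka\kappa
\let\la\lambda
\let\La\Lambda
\let\phi\varphi
\let\ox\otimes
\let\on\operatorname
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\K{{\mathbb K}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\e{{\mathbf e}}
\def\one{{\mathbf 1}}
\def\N{{\mc N}}
\def\Hc{{\mc H}}
\def\Nh{{\widehat{\mc N}}}
\def\Hh{{\widehat{\mc H}}}
\def\pp{{\mathsf p}}
\def\ts{{\mathsf t}}
\def\TT{{\mathsf T}}

\begin{document}

\title[A Cartier Isomorphism for Geometric Difference Equations]
{A Cartier Isomorphism for Geometric Difference Equations\\
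and the $p$-Curvature of the qKZ Connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to simultaneous conjugation, the $p$-curvature operators of the rational qKZ
connection of an arbitrary simple Lie algebra in large characteristic $p$. If the step is not in
$\F_p$, they are conjugate to the Hamiltonians of the XXX chain whose inhomogeneities are
transformed by the Artin--Schreier map. For finite-dimensional modules this holds for every twist,
including the trivial one, and at every regular point, including the points with Jordan blocks.
The conjugation is given by the finite hypergeometric sum of Tarasov and Varchenko, which we show
to be a Cartier isomorphism for discrete de Rham modules.
\end{abstract}

\maketitle

{\small
\noindent{\it Key words\/}: qKZ connection, $p$-curvature, Cartier isomorphism, Yangian,
shuffle algebra, Bethe ansatz

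\noindent{\it 2020 Mathematics Subject Classification\/}: 81R50, 17B37, 39A06, 33C70
\par}

{\small\tableofcontents\par}

\section{Introduction}

In characteristic $p$, a qKZ connection gives two families of commuting operators. One consists of
the Hamiltonians of a spin chain and is obtained by setting the step equal to zero. The other
consists of the $p$-curvature operators and is obtained by making $p$ steps in one direction.
We prove that, after a change of parameters, the two families are conjugate.

\smallskip
The setting is the following. Let $\g$ be a simple Lie algebra. Let $V_1,\dots,V_n$ be irreducible
modules over the Yangian of $\g$, and let $V=V_1\ox\dots\ox V_n$. The qKZ operators with step $a$
and twist $\ka$ are
\begin{multline}
\label{K}
K_m(x,a,\ka)=R_{m,m-1}(x_m-x_{m-1}+a)\cdots R_{m,1}(x_m-x_1+a)\\
\times\ka^{(m)}\,R_{m,n}(x_m-x_n)\cdots R_{m,m+1}(x_m-x_{m+1}).
\end{multline}
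Here $R_{m,m'}$ are the normalized rational $R$-matrices, $\ka$ is a point of the maximal torus, and
$\ka^{(m)}$ is its action on the $m$-th factor. The operators $K_m(x,0,\ka)$ are the XXX Hamiltonians.
Over an algebraically closed field $\K$ of characteristic $p$, the $p$-curvature operators are
\[
\tilde K_m(x,a,\ka)=K_m(x+(p-1)a\e_m,a,\ka)\cdots K_m(x+a\e_m,a,\ka)\,K_m(x,a,\ka),
\]
where $\e_m$ is the $m$-th coordinate vector.

\smallskip
Tarasov and Varchenko \cite{TV2} attached a finite hypergeometric sum to each regular solution of
certain Bethe ansatz equations, and proved that the sum is either zero or an eigenvector of the
$p$-curvature operators. They asked whether it is nonzero and whether all eigenvectors are obtained
in this way. They answered both questions for the degree-one subspace of a product of
$\mathfrak{gl}_2$ Verma modules with generic $x$ and $\ka$.

\smallskip
For $a\notin\F_p$, put
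\[
h_p(y)=y^p-a^{p-1}y,\qquad \theta(y)=h_p(y)/h_p(1).
\]
Assume for the moment that the modules $V_m$ are finite-dimensional and that the roots of their
Drinfeld polynomials are rational. Let $p$ be larger than a bound which depends only on these
modules. Our main result says that {\it for every $a\notin\F_p$, every $\ka$, and every $x$ at which
the $R$-matrices on both sides are defined, there is an invertible operator $U$ such that}
\begin{equation}
\label{main}
\tilde K_m(x,a,\ka)=U\,K_m\bigl(\theta(x_1),\dots,\theta(x_n),0,\ka^p\bigr)\,U^{-1},
\qquad m=1,\dots,n,
\end{equation}
see Theorem \ref{thm main}. We do not assume that the spectrum is simple or that the Bethe ansatz
is complete. Formula \eqref{main} identifies the eigenvalues, the eigenspaces and the Jordan blocks
of the two families.

\smallskip
We also prove the following statements.
\begin{itemize}
\item For regular $\ka$, formula \eqref{main} extends to irreducible modules of category $\mc O$.
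The same operator $U$ computes the $p$-curvature of the dynamical differential connection in $\ka$
(Theorem \ref{thm main}).
\item The hypergeometric sums attached to admissible solutions of the Bethe ansatz equations are
nonzero and linearly independent. They form a basis exactly when the ordinary Bethe vectors do.
Every vector can be obtained from the germs of these sums (Corollary \ref{cor eigen}).
\item If $a\in\F_p^\times$ and $\ka$ is regular, then the operators $\tilde K_m$ are simultaneously
conjugate to the constant operators $(\ka^{(m)})^p$ (Theorem \ref{thm res}). In this case the
construction of \cite{TV2} gives no vectors, see \cite[Section 7.2]{TV2}.
\end{itemize}

\smallskip
The proof has two parts. We first define a discrete de Rham module for an arbitrary system of
pairwise interactions. We show that the sum over $\Z^r/p\Z^r$, applied to germs of functions,
identifies this module locally with a module of the same kind with step zero. This is a difference
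analogue of the Cartier isomorphism. We then show that the qKZ connection of any Yangian is such a
de Rham module. For this we interpret the latter as twisted Hochschild homology of the negative half
of the Yangian. For a singular twist, such as $\ka=1$, one also has to show that no Bethe roots
escape to infinity.

\subsection{Motivating example}

Let $\g=\mathfrak{sl}_2$, let $n=2$, and let $V_1=V_2$ be two-dimensional. Put $u=x_1-x_2$.
On the zero weight subspace,
\[
K_1=\frac1{u+1}\begin{pmatrix}\ka^{-1}u&\ka^{-1}\\ 1&u\end{pmatrix}.
\]
Formula \eqref{main} says that the product of $p$ shifts of this matrix is conjugate to
\[
\frac1{z+1}\begin{pmatrix}\ka^{-p}z&\ka^{-p}\\ 1&z\end{pmatrix},
\qquad z=\frac{u^p-a^{p-1}u}{1-a^{p-1}}\,.
\]
So $\tilde K_1$ is a Jordan block exactly when $(1-\ka^p)^2z^2+4\ka^p=0$. For $\ka=1$, its eigenvalue
on the singular vector is $(z-1)/(z+1)$.

\subsection{Related work}

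Etingof and Varchenko \cite{EV} proved that the $p$-curvature of a periodic pencil of differential
connections is isospectral to a Frobenius twist of the connection form. They deduced conjugacy when
the spectrum is simple, and they also discussed difference connections. Koroteev and Smirnov
\cite{KS} studied the analogous statement for quantum difference equations of quiver varieties at
roots of unity, using an intertwiner given by a power series in the twist. The $p$-curvature of the
untwisted $\mathfrak{sl}_2$ qKZ connection in degree one was studied in \cite{MV}. The papers
\cite{TV3,TV4} contain the multiplicative and differential versions of \cite{TV2}.

Several of our tools are known. Shuffle realizations of halves of quantum groups go back to Feigin
and Odesskii, see \cite{En,HT}. Negu\c t \cite{N} described the simple modules of category $\mc O$
over quantum loop algebras in such terms. For weight functions and their role in integral
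representations, see \cite{TV1,EKP,AO}. Theorem \ref{thm cartier} is modeled on the comparison of de
Rham and Higgs complexes in \cite{OV}. Its mechanism is close to the noncommutative Cartier map of
\cite{Ka} and to the cylindrical description of Coulomb branches in characteristic $p$ in \cite{W}.
The last step of the proof of Lemma \ref{lem supp} is the usual way of bounding critical points of
a master function, cf.\ \cite{RV}.

The bound on $p$ is not made explicit here, and we do not treat the questions of \cite{TV2} on norms
and orthogonality. The case of a singular twist with $a\in\F_p^\times$ is not covered.

\medskip
The plan of the paper is the following.
\begin{itemize}
\item {\bf Section \ref{sec 2}:} discrete de Rham modules and the Cartier isomorphism.
\item {\bf Sections \ref{sec 3} and \ref{sec 4}:} the qKZ connection as a de Rham module.
\item {\bf Sections \ref{sec 5} and \ref{sec 6}:} the $p$-curvature for $a\notin\F_p$ and for
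$a\in\F_p^\times$.
\end{itemize}
Appendix \ref{app} contains the part of the argument which is needed only for singular twists.

\section{Discrete de Rham modules}
\label{sec 2}

\subsection{Connection of rank one}

Let $\K$ be an algebraically closed field of characteristic $p>2$, and let $a\in\K$. Consider
variables
\[
u=(u_1,\dots,u_{r+n})=(s_1,\dots,s_r,x_1,\dots,x_n).
\]
We call their indices {\it letters}. For each ordered pair of distinct letters, fix a {\it kernel}
$\zeta_{jl}$, which is a ratio of two monic polynomials of equal degrees in one variable. Fix
$\ka_1,\dots,\ka_r\in\K^\times$ and put $\ka_{r+m}=1$. Define operators on $\K(u)$ by
\[
(T_lG)(u)=\Phi_l(u)\,G(u+a\e_l),\qquad
\Phi_l(u)=\ka_l\prod_{j\ne l}\frac{\zeta_{lj}(u_l-u_j)}{\zeta_{jl}(u_j-u_l-a)}\,.
\]
These operators commute, because the factors containing $\zeta_{jl}$ and $\zeta_{lj}$ cancel in
$T_jT_l$. For $\nu\in\Z^r$, we write $T^\nu=T_1^{\nu_1}\cdots T_r^{\nu_r}$.

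\subsection{Definition}

For a linear ordering $\pi$ of all letters, put
\[
Z_\pi=\prod_{j\text{ precedes }l}\zeta_{jl}(u_j-u_l).
\]
Let $\N\subset\K(u)$ be the $\K[u]$-module generated by all $Z_\pi$. Let $\N_l$ be the submodule
generated by those $Z_\pi$ in which the letter $l$ is last. If $l$ is last in $\pi$, and $\pi'$ is
obtained by moving $l$ to the first place, then
\begin{equation}
\label{rot}
T_l(\phi Z_\pi)=\ka_l\,\phi(u+a\e_l)\,Z_{\pi'},\qquad \phi\in\K[u].
\end{equation}
The {\it discrete de Rham module} is
\[
\Hc=\N\Big/\sum_{l=1}^r(T_l-1)\,\N_l .
\]
It is a finitely generated module over $\K[h_p(s_1),\dots,h_p(s_r),x]$.

For $c\in\K^{r+n}$, let $\Nh(c)$ and $\Nh_l(c)$ be the completions of $\N$ and $\N_l$ at $c$. We call
their elements germs. Let $\Hh(c)$ be the completion of $\Hc$ at the image of $c$. It is the quotient
of
\begin{equation}
\label{sum}
\bigoplus_{\nu\in\{0,\dots,p-1\}^r}\Nh(c+a\nu)
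\end{equation}
by the elements $(T_l-1)G$, where $l\le r$ and $G\in\Nh_l(c+a\nu)$. For $a=0$, only the summand
$\nu=0$ is taken.

\subsection{Cartier isomorphism}

Let $a\notin\F_p$. The map $\theta:\K\to\K$ is \'etale and $\F_p$-linear, its kernel is $\F_pa$, and
$\theta(1)=1$. Let $\zeta'_{jl}$ be obtained from $\zeta_{jl}$ by applying $\theta$ to all zeros and
poles. We mark by a prime the objects defined by the kernels $\zeta'_{jl}$, the constants $\ka_l^p$
and the step $0$. They depend on the variables $(t,z)=\theta(u)$. We have
\begin{equation}
\label{norm}
\zeta'_{jl}(\theta(y))=\prod_{k\in\F_p}\zeta_{jl}(y+ka),\qquad T_l^{\,p}=\Phi'_l(\theta(u)).
\end{equation}

Call a point $c$ {\it separated} if, for all $j\ne l$, the kernel $\zeta_{jl}$ has no zeros or poles
at the points $c_j-c_l+ka$, $k\in\F_p^\times$. Zeros and poles at $c_j-c_l$ are allowed. At a
separated point, $Z'_\pi(\theta(u))/Z_\pi(u)$ is an invertible germ by \eqref{norm}. Therefore
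\begin{equation}
\label{same}
\Nh'(\theta(c))=\Nh(c),\qquad \Nh'_l(\theta(c))=\Nh_l(c).
\end{equation}

\begin{thm}
\label{thm cartier}
Let $c$ be separated. The inclusion of the summand $\nu=0$ into \eqref{sum} induces an isomorphism
$\Hh'(\theta(c))\to\Hh(c)$, which commutes with multiplication by $t$ and $x$. Its inverse is the
discrete integral
\[
\Sigma:\ (G_\nu)\ \longmapsto\sum_{\nu\in\{0,\dots,p-1\}^r}T^\nu G_\nu .
\]
\end{thm}

\begin{proof}
At the point $c+a\nu$, assign the height $\nu_l$ to each letter $l\le r$, and the height $0$ to the
other letters. The kernels between letters of different heights are invertible germs. Hence, up to
an invertible factor, $Z_\pi$ depends only on the orders induced by $\pi$ on the sets of letters of
equal height.

We claim that for $G\in\Nh(c+a\nu)$ the germ $T^\nu G$ lies in $\Nh(c)$ and has the same class in
$\Hh(c)$ as $G$. We also claim that $T^\nu G\in\Nh_l(c)$ if $G\in\Nh_l(c+a\nu)$ and $\nu_l=0$.

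Let $G=\phi Z_\pi$ and $\nu\ne0$. We may assume that the heights weakly increase along $\pi$. The last
letter $j$ has positive height, so $j\le r$ and $G$ has the same class as $T_jG$. By \eqref{rot},
$T_jG$ is a germ of the same form at $c+a(\nu-\e_j)$. The letter $j$ has become first, so the letter
which was last among those of height zero keeps this property. Both claims follow by induction on
$\nu_1+\dots+\nu_r$.

Thus $\Sigma$ is a projection of \eqref{sum} onto $\Nh(c)$ which does not change classes. So $\Hh(c)$
is the quotient of $\Nh(c)$ by the images of the relations under $\Sigma$. Let $G\in\Nh_l(c+a\nu)$,
$l\le r$. If $\nu_l>0$, then $\Sigma(T_lG-G)=0$. If $\nu_l=0$, then $T_lG$ belongs to the summand
$\nu+(p-1)\e_l$, and
\[
\Sigma(T_lG-G)=(T_l^{\,p}-1)\,T^\nu G,\qquad T^\nu G\in\Nh_l(c).
\]
Hence $\Hh(c)=\Nh(c)/\sum_{l\le r}(T_l^{\,p}-1)\Nh_l(c)$. By \eqref{norm} and \eqref{same}, this is
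$\Hh'(\theta(c))$.
\end{proof}

\section{Yangian modules and weight functions}
\label{sec 3}

In this section the ground field is $F=\Q(\La)$, where $\La=(\La_1,\dots,\La_d)$ is a possibly
empty set of variables. We adjoin $x_1,\dots,x_n$ to it when needed.

\subsection{The Yangian}

Let $\g$ be a split simple Lie algebra with simple roots $\al_i$, $i\in I$. Put
$b_{ij}=(\al_i,\al_j)$, where short roots have square $2$. Let $e_\al,f_\al$, $\al>0$, be root vectors
with $(e_\al,f_\al)=1$, and let $\n$ be the span of the $f_\al$. A {\it degree} is a sum
$\beta=\sum\beta^{(i)}\al_i$ with $\beta^{(i)}\in\Z_{\ge0}$.

The Yangian $Y$, with $\hbar=1$, has generators $e_{i,k},\xi_{i,k},f_{i,k}$, $k\ge0$. They generate
subalgebras $Y^+,Y^0,Y^-$, respectively. Put
\[
\xi_i(u)=1+\sum_k\xi_{i,k}u^{-k-1},\qquad e_i(u)=\sum_ke_{i,k}u^{-k-1},
\]
and define $f_i(\phi)$ for polynomials $\phi(s)$ by $f_i(s^k)=f_{i,k}$. The shift automorphism
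$\tau_x$ sends $\xi_i(u)$ to $\xi_i(u-x)$ and $f_i(\phi(s))$ to $f_i(\phi(s+x))$. We use the following
known facts, see \cite[Sections 2, 3]{GTW} and \cite[Section 2]{HZ}.

\smallskip\noindent
(Y1) We have $[e_{i,k},f_{j,k'}]=\delta_{ij}\xi_{i,k+k'}$ and
\[
\xi_i(u)f_j(\phi)=f_j\Bigl(\phi(s)\,\frac{u-s-b_{ij}/2}{u-s+b_{ij}/2}\Bigr)\xi_i(u).
\]
There are linear combinations $\ts_i$ of the elements $\xi_{j,1}-\xi_{j,0}^2/2$ such that
$[\ts_i,f_{j,k}]=-\delta_{ij}f_{j,k+1}$ and $[\ts_i,e_{j,k}]=\delta_{ij}e_{j,k+1}$.

\smallskip\noindent
(Y2) We have $Y=Y^-\ox Y^0\ox Y^+$. For the loop filtration, in which a generator with index $k$ has
order $k$, we have $\on{gr}Y=U(\g[u])$. The algebra $Y^-$ has a PBW basis of ordered monomials in
iterated commutators $f_{\al,k}$ with symbols $f_\al u^k$.

\smallskip\noindent
(Y3) The elements of $\g\subset Y$ are primitive, and
\[
\Delta\ts_i=\ts_i\ox1+1\ox\ts_i-\sum_{\al>0}\al^{(i)}f_\al\ox e_\al .
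\]
Modulo tensors whose first factor has strictly negative weight, we have
$\Delta\xi_i(u)\equiv\xi_i(u)\ox\xi_i(u)$ and $\Delta e_i(u)\equiv e_i(u)\ox1+\xi_i(u)\ox e_i(u)$,
see \cite{Kn,HZ}.

\smallskip\noindent
(Y4) Assigning the order $k+1$ to every PBW variable with index $k$ defines the {\it canonical
filtration} of $Y$. Its associated graded algebra is the polynomial ring in the PBW variables, and
$\Delta$ respects it. See \cite[Proposition 5.7]{FKPRW} and \cite[Section 4]{KPW}.

\subsection{Rational qKZ connection}

For $m=1,\dots,n$ and $i\in I$, let $\psi_{m,i}(u)$ be a ratio of monic polynomials of equal degrees
with roots in $\Q+\Q\La_1+\dots+\Q\La_d$. Let $V_m$ be the irreducible $Y$-module with a highest
vector $v_0$ such that $\xi_i(u)v_0=\psi_{m,i}(u)v_0$. Its weight spaces are finite-dimensional
\cite{HZ}. Put $V_m(x_m)=\tau_{x_m}^*V_m$ and
\[
V(x)=V_1(x_1)\ox\dots\ox V_n(x_n).
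\]
Let $V$ be the underlying space of $V(x)$, and let $\la$ be its highest weight. The subspace $V_\beta$
of weight $\la-\beta$ is said to have degree $\beta$. A vector is {\it singular} if all $e_{i,k}$
annihilate it.

\begin{lem}
\label{lem irr}
The module $V(x)$ is irreducible over $F(x)$.
\end{lem}

\begin{proof}
We show by induction on $n$ that there are no singular vectors of degree $\beta\ne0$. Write
$V(x)=V'\ox V_n(x_n)$, and let $b\ne0$ be such a vector. Take a component of $b$ whose degree in the
second factor is maximal. By (Y3), its first factors are singular. So it equals $v_0\ox w$, where
$w\ne0$ has degree $\beta$. Let $v_0^*$ be the highest covector of $V'$, and let $\psi_i(u)$ be the
eigenvalue of $\xi_i(u)$ on $v_0\in V'$. Then (Y3) gives
\[
(v_0^*e_i(u)\ox1)\,b+\psi_i(u)\,e_i(u)w=0 .
\]
The series $e_i(u)=(u-\on{ad}\ts_i)^{-1}e_{i,0}$ is rational on each weight space. The poles of the
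first term and the zeros of $\psi_i$ are algebraic over $F(x_1,\dots,x_{n-1})$, while the poles of
$e_i(u)w$ lie in $x_n+\bar F$. So $e_i(u)w$ has no poles. It vanishes at infinity, hence $w$ is
singular, a contradiction.

The anti-involution exchanging $e_{i,k}$ and $f_{i,k}$ reverses $\Delta$. So the contragredient module
of $V(x)$ is the product in the reverse order, and it has no singular vectors of nonzero degree
either. Hence $V(x)$ is generated by its highest vector and is irreducible.
\end{proof}

It follows that there is a unique rational function $R_{m,m'}(u)$ which fixes $v_0\ox v_0$ and whose
composition with the flip is a homomorphism $V_m(u)\ox V_{m'}\to V_{m'}\ox V_m(u)$. By uniqueness,
these functions satisfy the Yang--Baxter and unitarity relations. They are proportional to the
universal $R$-matrix \cite{GTW}, so $R_{m,m'}(\infty)=1$.

For $\ka=(\ka_i)_{i\in I}$, put $\ka^\beta=\prod\ka_i^{\beta^{(i)}}$. Let $\ka^{(m)}$ act by
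$\ka^{-\beta}$ on the vectors of degree $\beta$ in $V_m$. This completes the definition \eqref{K}.
The twist $\ka$ is {\it regular} if $\ka^\al\ne1$ for all roots $\al$. For regular $\ka$, put
\[
\nabla_i=a\ka_i\frac{\partial}{\partial\ka_i}+D_i(x,\ka),\qquad
D_i(x,\ka)=c_i-\ts_i+\sum_{\al>0}\al^{(i)}\frac{\ka^\al}{1-\ka^\al}\,f_\al e_\al ,
\]
where $c_i$ is the eigenvalue of $\ts_i$ on the highest vector of $V(x)$. This {\it dynamical
connection} is a form of the trigonometric Casimir connection of \cite{TL}.

\subsection{Bimodules}

By (Y1) and (Y3), the commutator with $\Delta\ts_i$ preserves $Y^-\ox Y$. Hence
$\Delta(Y^-)\subset Y^-\ox Y$. For a $Y$-module $L$, define a $Y^-$-bimodule
\[
B(L)=Y^-\ox L,\qquad y\cdot(y'\ox v)\cdot y''=\Delta(y)(y'y''\ox v).
\]
There is an isomorphism of bimodules
\begin{equation}
\label{mon}
B(L')\ox_{Y^-}B(L)\to B(L\ox L'),\qquad (y\ox v')\ox b\mapsto(y\cdot b)\ox v'.
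\end{equation}
If $L=Y^-v_0$, then the bimodule $B(L)$ is generated by $1\ox v_0$. Indeed,
$y\cdot(1\ox v_0)$ equals $1\ox yv_0$ plus terms of smaller degree in $L$.

For $\chi=(\chi_i(u))$ with $\chi_i\in1+u^{-1}F[[u^{-1}]]$, let $M_\chi\cong Y^-$ be the Verma module
over $Y$ with highest weight $\chi$. The left action on $B(L)$ is the restriction of the action of
$Y$ on $M_\chi\ox L$, for any $\chi$.

\subsection{Weight function}

Give each variable $s_l$ a color $i(l)\in I$, and give each variable $x_m$ its own color $\bar m$.
Define kernels for pairs of colors by
\begin{equation}
\label{ker}
\zeta_{ij}(y)=\frac{y-b_{ij}/2}{y},\qquad \zeta_{i\bar m}(y)=\psi_{m,i}(y),\qquad
\zeta_{\bar mi}=\zeta_{\bar m\bar m'}=1 .
\end{equation}
The shuffle product of rational functions, symmetric in the variables of each color, is
\[
G*G'=\sum G(u_P)\,G'(u_{P'})\prod_{j\in P,\ l\in P'}\zeta_{jl}(u_j-u_l).
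\]
The sum is over all splittings of the letters into sets $P,P'$ with the required colors, and
$\zeta_{jl}$ is the kernel for the colors of $j$ and $l$. This product is associative. Let $\one_m$ be
the function $1$ of the single variable $x_m$, and let $\one=\one_n*\dots*\one_1$.

\begin{thm}
\label{thm W}
Sending $f_i(\phi)$ to the function $\phi(s)$ of one variable of color $i$ embeds $Y^-$ into the
shuffle algebra. The formula
\[
W\bigl(y\cdot(1\ox v_0)\cdot y'\bigr)=y*\one*y',\qquad y,y'\in Y^-,
\]
defines an embedding $W$ of the bimodule $B(V(x))$ into the shuffle algebra.
\end{thm}

\begin{proof}
Put $\psi_i(u)=\prod_m\psi_{m,i}(u-x_m)$. For each $\chi$, define operators on functions $G(s,x)$ as
follows. Let $f_i(\phi)$ act by left shuffle multiplication. Let $\xi_i(u)$ act as multiplication by
\begin{equation}
\label{xi}
\chi_i(u)\,\psi_i(u)\prod_l\frac{\zeta_{i,i(l)}(u-s_l)}{\zeta_{i(l),i}(s_l-u)}\,.
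\end{equation}
To define $e_{i,k}G$, denote one variable of color $i$ by $u$ and the remaining ones by $s_l$, and
take the coefficient of $u^{-k-1}$ in the expansion at $u=\infty$ of
\begin{equation}
\label{e}
\chi_i(u)\,G(s,u,x)\prod_l\zeta_{i(l),i}(s_l-u)^{-1}.
\end{equation}
If there is no variable of color $i$, put $e_{i,k}G=0$. These operators satisfy the first two
relations of (Y1). The second one is clear. In the first one, the commutator is the contribution
of the single shuffle term in which $\phi$ is evaluated at $u$, and this term gives \eqref{xi}.

We treat first the trivial module $V$, for which $\psi=1$, and then the general case. Let $\Gamma$ be
the span of the pairs $(y\cdot(1\ox v_0)\cdot y',\ y*\one*y')$, where $y,y'$ are words in the
generators. We claim that $\Gamma$ is stable under $e_{i,k}$ and $\xi_i(u)$ for every $\chi$, where on
the first component they act through $M_\chi\ox V(x)$. For trivial $V$, this follows from (Y1). In
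general, the span of the pairs with $y=1$ is stable by (Y3) and the previous case. Then (Y1) gives
the claim.

It suffices to show that $\Gamma$ contains no nonzero pairs of the form $(0,G)$ or $(b,0)$. Take such
a pair of minimal degree $\beta$. Then $\beta\ne0$, and the pair is annihilated by all $e_{i,k}$ for
all $\chi$.

For a pair $(0,G)$, choose $i$ with $\beta^{(i)}>0$. The series \eqref{e} contains no negative powers
of $u$, both for $\chi_i=1$ and for $\chi_i=1+u^{-k}$. For large $k$, this forces $G=0$.

For a pair $(b,0)$, take a component $\sum y_j\ox v_j$ of $b$ whose degree $\gamma$ in $V$ is maximal,
with linearly independent $v_j$. Since $e_{i,0}$ is primitive, it annihilates $y_j\in M_\chi$ for all
$\chi$. By the triangular decomposition, $[e_{i,0},y_j]=0$ for all $i$. The adjoint action of $\g$ on
$Y$ is locally finite by (Y2), so the weight $\gamma-\beta$ of $y_j$ is dominant. Hence
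$\gamma=\beta$, and the component is $1\ox v$ with $v\ne0$. For $\chi=1$, the counit gives a
homomorphism $M_\chi\ox V(x)\to V(x)$ which sends $b$ to $v$. So $v$ is singular, contrary to
Lemma \ref{lem irr}.
\end{proof}

We write $W(v)=W(1\ox v)$ and regard $W$ as a $V^*$-valued function of $(s,x)$. This is the
{\it weight function}. The theorem applies to any of the factors $V_m$ taken in any order. A map of
bimodules is determined by its value on $1\ox v_0$. Therefore the maps $W$ for different orders agree
under the $R$-matrices, and \eqref{mon} gives
\begin{equation}
\label{prod}
W(v_1\ox\dots\ox v_n)=W(v_n)*\dots*W(v_1).
\end{equation}
Since $\Delta\tau_x=(\tau_x\ox\tau_x)\Delta$, the function $W(v_m)$ depends only on the differences
$s_l-x_m$.

\section{Reduction to finite characteristic}
\label{sec 4}

\subsection{Lattices}

Fix a degree $\eta_0$. From now on we consider only degrees $\le\eta_0$. If all $V_m$ are
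finite-dimensional, we choose $\eta_0$ so that this includes all of $V$.

Let $N\in\Z[\La]$ be a nonzero polynomial and $A=\Z[\La][1/N]$. Let $Y_A^-$ be the $A$-algebra
generated by the $f_{i,k}$, and let $V_{m,A}$ be the $A$-span of a fixed weight basis of $V_m$. For
a twist $\ka$, let $\g_\ka\subset\g$ be spanned by the Cartan subalgebra and the root spaces with
$\ka^\al=1$. Put $\n_\ka=\n\cap\g_\ka$ and
\[
\bar V=V/\n_\ka V .
\]
There are only finitely many subalgebras $\g_\ka$. For regular $\ka$, we have $\bar V=V$.

\begin{lem}
\label{lem lat}
For a sufficiently divisible $N$, the following statements hold.
\begin{enumerate}
\item[(a)] The operators $\ts_i$, the action of $\g$ and the $R$-matrices are defined over $A$. The
$R$-matrices have monic denominators, and $V_{m,A}=Y_A^-v_0$.
\item[(b)] The PBW monomials form an $A$-basis of $Y_A^-$.
\item[(c)] The map $W$ identifies $Y_A^-\ox V_A[x]$ with the $A[x]$-span of the products
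\[
y_n*\one_n*\dots*y_1*\one_1*y_0,\qquad y_j\in Y_A^- .
\]
It remains injective after any specialization $A\to\K$. The same holds for any of the factors $V_m$
taken in any order, and for $Y^-_A$ itself.
\item[(d)] Let all $V_m$ be finite-dimensional. Then for each $\g_\ka$ we have
$V_A=\bigoplus_\mu L_A(\mu)\ox\bar V_{A,\la-\mu}$. Here $\mu$ runs through $\g_\ka$-dominant weights,
$L_A(\mu)$ is a lattice in the irreducible $\g_\ka$-module, and $\g_\ka$ generates the algebra
$\bigoplus_\mu\on{End}L_A(\mu)$.
\end{enumerate}
\end{lem}

\begin{proof}
We include in $N$ the factorial of a sufficiently large integer. Parts (a) and (d) involve finitely
many matrices and hold over $F$.

(b) Let $\mc F$ be the free $A$-algebra on the $f_{i,k}$. Its component of degree $\beta$ is a finite
sum of polynomial rings in $s$, so it is a Noetherian module over the ring of color-symmetric
polynomials. Let $\mc J$ and $\mc J_0$ be the kernels of the maps of this component to $Y^-$ and to
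$U(\n_A[u])$. The first is a submodule by Theorem \ref{thm W}. The second is a submodule because the
power sums
\[
\pp_{i,k}=\sum_{i(l)=i}s_l^k
\]
act on $U(\n_A[u])$ by the derivations $f_\al u^j\mapsto\al^{(i)}f_\al u^{j+k}$. By (Y2), the module
$\on{gr}\mc J$ of leading terms is contained in $\mc J_0$ and equals $\mc J_0$ over $F$. Since
$\mc J_0$ is finitely generated, they are equal after $N$ is enlarged. So
$\on{gr}Y^-_A=U(\n_A[u])$ for the loop filtration, which gives (b).

(c) The operators $\Delta\ts_i$ on $M_1\ox V_m(x_m)$ and $\Delta f_{i,0}$ preserve
$Y^-_A\ox V_{m,A}[x_m]$. Hence this lattice is a bimodule. By (a), it is generated by $1\ox v_0$. Now
\eqref{mon} and \eqref{prod} give the first statement. In each degree, the image of $W$ lies in the
module of symmetric functions with a fixed denominator, a product of linear factors coming from the
kernels. The quotient is a finitely generated module over a finitely generated $A$-algebra. By
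generic freeness, it is $A$-free after $N$ is enlarged. This gives injectivity after specialization.
\end{proof}

Fix a point of $\K^d$, again denoted by $\La$, with $N(\La)\ne0$. If $d=0$, this only means that $p$
does not divide $N$. In what follows, $Y^-$, $V$ and $B(V(x))$ denote the specializations of the
lattices. A point $x\in\K^n$ is {\it regular for the step $a$} if the denominators of all
$R_{m,m'}$, $m\ne m'$, do not vanish on $x_m-x_{m'}+\F_pa$.

\subsection{Integral representation}

Fix a degree $\eta\le\eta_0$ and put $\mu=\la-\eta$. Choose colors with
$\al_{i(1)}+\dots+\al_{i(r)}=\eta$, and let $S$ be the group of color-preserving permutations of
$s_1,\dots,s_r$. Its order is prime to $p$. Let $\Hc$ be the de Rham module defined by the kernels
\eqref{ker} and the constants $\ka_{i(l)}$. Let $\Hc_x$ be the fiber at $x\in\K^n$ of the module of
$S$-invariants in $\Hc$. We write $[G]$ for the class of the $S$-average of $G$.

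Let $\rho$ be the automorphism of $Y^-$ given by $\rho f_i(\phi(s))=\ka_if_i(\phi(s+a))$. The module
$\N^S$ is the sum of the spans in Lemma \ref{lem lat}(c) over all orders of the $n$ factors. These
spans coincide near a regular point $x$, because the $R$-matrices are invertible there. So
\eqref{rot} gives, for regular $x$,
\begin{equation}
\label{HH}
\Hc_x=B(V(x))_\eta\big/\on{span}\{\,b\cdot y-\rho(y)\cdot b\,\}.
\end{equation}
Here $y$ may run through the generators or through all of $Y^-$, as the span is the same.

\begin{thm}
\label{thm int}
Let $x$ be regular for the step $a\in\K$. Assume that one of the following conditions holds.
\begin{enumerate}
\item[(i)] The twist $\ka$ is regular.
\item[(ii)] All $V_m$ are finite-dimensional, $a\notin\F_p^\times$, and $\mu$ is $\g_\ka$-dominant.
\end{enumerate}
Then $v\mapsto[W(v)]$ induces an isomorphism $\bar V_\eta\to\Hc_x$.
\end{thm}

The step $a=0$ is allowed in both cases.

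\begin{proof}
Put $B=B(V(x))$. By \eqref{HH}, $\Hc_x$ is the zeroth homology of the Hochschild complex
$C_j=(B\ox(Y^-_{>0})^{\ox j})_\eta$, in which the last face map is twisted:
\[
b\ox y_1\ox\dots\ox y_j\mapsto\rho(y_j)\cdot b\ox y_1\ox\dots\ox y_{j-1}.
\]
Filter $C$ by the canonical filtration, giving $V$ the order zero. Let $\mc P=\on{gr}Y^-$. By (Y4)
and Lemma \ref{lem lat}(b), $\mc P$ is the polynomial ring in the $f_{\al,k}$, and $\rho$ acts on it
by $f_{\al,k}\mapsto\ka^\al f_{\al,k}$. Since $\Delta$ is filtered, the first factors of
$\Delta(y)-y\ox1$ have smaller order than $y$. So both actions of $\mc P$ on $\on{gr}B=\mc P\ox V$ are
the usual multiplication.

Hence the homology of $\on{gr}C$ is the Koszul homology of $\mc P\ox V$ for the elements
$(1-\ka^\al)f_{\al,k}$. Let $\mc P_\ka$ be the quotient of $\mc P$ by these elements. The first page
of the spectral sequence is
\begin{equation}
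\label{E1}
E^1_j=\bigl(\Omega^j_{\mc P_\ka}\ox V\bigr)_\eta ,
\end{equation}
where $\Omega^j$ denotes differential forms. The filtration is exhaustive and bounded below, so the
spectral sequence converges. In case (i), we have $\mc P_\ka=\K$, and the theorem follows. Case (ii)
is completed in Appendix \ref{app}.
\end{proof}

\subsection{Shifts of $x$ and derivatives in $\ka$}

\begin{lem}
\label{lem shift}
Let $x$ be regular. The classes $[G]$, $G\in\N_{r+m}$, span $\Hc_{x+a\e_m}$. The formula
$\TT_m[G]=[T_{r+m}G]$ for these $G$ defines a linear map $\TT_m:\Hc_{x+a\e_m}\to\Hc_x$, and
\[
\TT_m[W(K_m(x,a,\ka)v)]=[W(v)],\qquad v\in V_\eta .
\]
\end{lem}

\begin{proof}
Let $V'$ be the product of all factors except the $m$-th one. By \eqref{mon} and \eqref{HH}, the
spaces $\Hc_{x+a\e_m}$ and $\Hc_x$ are the quotients of
\[
B(V')\ox_{Y^-}B(V_m(x_m+a))\qquad\text{and}\qquad B(V_m(x_m))\ox_{Y^-}B(V')
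\]
by twisted commutators. Extend $\rho$ to a map $B(V_m(x_m+a))\to B(V_m(x_m))$ by
$\rho(y\ox v)=\rho(y)\ox\ka^{\beta}v$ for $v$ of degree $\beta$. Then
$\rho(y\cdot b\cdot y')=\rho(y)\cdot\rho(b)\cdot\rho(y')$. So $b'\ox b\mapsto\rho(b)\ox b'$ induces a
map $\TT_m$ of the quotients.

The bimodule $B(V_m)$ is generated by $1\ox v_0$. Hence the first quotient is spanned by the classes
of the functions $G=W(b')*\one_m$. Near $x+a\e_m$, these functions span $\N_{r+m}^S$. The map $\TT_m$
sends $G$ to $\one_m*W(b')=T_{r+m}G$.

On the classes of weight functions, $\TT_m$ acts as $(\ka^{(m)})^{-1}$ followed by the flip
$V_m\ox V'\to V'\ox V_m$. The $R$-matrices which relate these two orders to the standard one are the
two products in \eqref{K}. This gives the last formula.
\end{proof}

\begin{lem}
\label{lem dyn}
Let $\ka$ be regular. Then $[\pp_{i,1}W(v)]=[W(D_iv)]$. The $p$-curvature
$\tilde D_i=\nabla_i^p-a^{p-1}\nabla_i$ satisfies
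\[
[W(\tilde D_iv)]=\sum_{i(l)=i}h_p(s_l)\,[W(v)].
\]
\end{lem}

\begin{proof}
By \eqref{xi}, the element $\ts_i$ acts on $M_1\ox V(x)$ as $c_i-\pp_{i,1}$. So (Y3) gives
\[
\pp_{i,1}(1\ox v)=1\ox(c_i-\ts_i)v+\sum_{\al>0}\al^{(i)}f_\al\ox e_\al v .
\]
The relation \eqref{HH} for $y=f_\al$ reads $(1-\ka^\al)\,f_\al\ox w\equiv\ka^\al\,1\ox f_\al w$.
This proves the first formula.

Now regard $\ka$ as variables. The operator $a\ka_i\partial/\partial\ka_i+\pp_{i,1}$ preserves each
$\N_l[\ka^{\pm1}]$ and commutes with all $T_l$. By the first formula, the map $v\mapsto[W(v)]$
intertwines $\nabla_i$ with this operator. Its two summands commute, and
$h_p(a\ka_i\partial/\partial\ka_i)=0$. The second formula follows from the additivity of $h_p$.
\end{proof}

\section{$p$-Curvature operators}
\label{sec 5}

\subsection{Conjugacy}

In this section we assume that
\begin{equation}
\label{ass}
a\notin\F_p+\F_p\La_1+\dots+\F_p\La_d,\qquad N(\La)\ne0,\qquad N(\theta(\La))\ne0 .
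\end{equation}
For $d=0$, this means that $a\notin\F_p$ and $p\nmid N$. Since $\theta$ is $\F_p$-linear and
$\theta(1)=1$, the kernels $\zeta'$ of Section \ref{sec 2} are the kernels \eqref{ker} with $\La$
replaced by $\theta(\La)$. We write $V',K'_m,D'_i,W',\psi'$ for the objects with these parameters.
If $d=0$, the primes can be omitted.

\begin{thm}
\label{thm main}
Assume \eqref{ass}. Let $x$ be regular for the step $a$, and let $z=\theta(x)$ be regular for the
step $0$. Assume that all $V_m$ are finite-dimensional or that $\ka$ is regular. Then there is a
degree-preserving linear isomorphism $U:V'\to V$ such that
\[
\tilde K_m(x,a,\ka)=U\,K'_m(z,0,\ka^p)\,U^{-1},\qquad m=1,\dots,n.
\]
If $\ka$ is regular, then also $\tilde D_i(x,a,\ka)=h_p(1)\,U\,D_i'(z,\ka^p)\,U^{-1}$ for all $i\in I$.
\end{thm}

\begin{proof}
Fix a degree $\eta$ for which $\mu$ is $\g_\ka$-dominant. For regular $\ka$, this is no restriction.
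Theorem \ref{thm int} identifies $\bar V_\eta$ with $\Hc_x$ and $\bar V'_\eta$ with $\Hc'_z$. By
Lemma \ref{lem shift}, the operator $\tilde K_m^{-1}$ becomes $\TT_m^p$, and $(K'_m)^{-1}$ becomes
$\TT'_m$.

The spaces $\Hc_x$ and $\Hc'_z$ are finite-dimensional modules over $\K[t]^S$. So they are the direct
sums of their completions, and the formula for $\TT_m$ in Lemma \ref{lem shift} applies to germs.

Let $c=(s,x)$ be a separated point and $G\in\Nh_{r+m}(c)$. For $0<k<p$, all kernels involving the
letter $r+m$ are invertible at $c-ka\e_{r+m}$. At these points $\Nh=\Nh_{r+m}$. Thus the formula for
$\TT_m$ can be applied $p$ times, and \eqref{norm} gives
\begin{equation}
\label{Tp}
\TT_m^p[G]=[T_{r+m}^{\,p}G]=[\Phi'_{r+m}G].
\end{equation}

Choose an $\F_p$-subspace $E\subset\K$ which contains $1,\La_1,\dots,\La_d$ and is complementary to
$\F_pa$. Then $\theta:E\to\K$ is a bijection, and all points of $E^{r+n}$ are separated. Shifting $x$
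by an element of $a\F_p^n$ does not change $z$, and it conjugates the $p$-curvature operators by a
product of qKZ operators. So we may assume that $x\in E^n$.

Take the direct sum of the isomorphisms of Theorem \ref{thm cartier} over all points $(s,x)$ with
$s\in E^r$. It is $S$-equivariant. Passing to the fibers and to the $S$-invariants, we obtain an
isomorphism of $\K[t]^S$-modules $\Hc'_z\to\Hc_x$. By \eqref{same} and Lemma \ref{lem shift}, the
space $\Hc'_z$ is spanned by the classes of the germs $G$ occurring in \eqref{Tp}, and
$\TT'_m[G]=[\Phi'_{r+m}G]$. Hence the isomorphism takes $\TT_m'$ to $\TT_m^p$. This proves the
conjugacy on $\bar V_\eta$.

If $\ka$ is regular, then $\bar V=V$. The statement on $\tilde D_i$ follows from Lemma \ref{lem dyn},
since $h_p(s_l)=h_p(1)\,t_l$.

If $\ka$ is singular, then $\g_{\ka^p}=\g_\ka$, and both families of operators commute with this Lie
algebra. By Lemma \ref{lem lat}(d), they act on each summand $L(\mu)\ox\bar V_{\la-\mu}$ through the
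second factor. So the conjugacy on these factors gives the conjugacy on $V$.
\end{proof}

\subsection{Bethe ansatz equations and eigenvectors}

Keep the assumptions of Theorem \ref{thm main}, and let $\mu$ be $\g_\ka$-dominant. A solution $s$ of
the equations
\begin{equation}
\label{bae}
\ka_{i(l)}^p\prod_{m=1}^n\psi'_{m,i(l)}(t_l-z_m)\,
\prod_{j\ne l}\frac{t_l-t_j-b_{i(l),i(j)}/2}{t_l-t_j+b_{i(l),i(j)}/2}=1,\qquad t=\theta(s),
\end{equation}
$l=1,\dots,r$, is {\it admissible} if no kernel $\zeta_{jl}(u_j-u_l)$ has a zero or a pole on the
orbit $(s,x)+a\Z^{r+n}$. For such a solution, define
\[
J(s,x)=\sum_{\nu\in\{0,\dots,p-1\}^r}(T^\nu W)(s,x)\in V_\eta^* .
\]
This is the sum of \cite{TV2}. We work with $V^*$, so the connection of that paper corresponds to the
dual of ours.

\begin{cor}
\label{cor eigen}
\leavevmode
\begin{enumerate}
\item[(a)] For an admissible solution, $J(s,x)$ is a nonzero element of $\bar V_\eta^*$. It is an
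eigenvector of the transpose of $\tilde K_m$ with the eigenvalue $\prod_l\psi'_{m,i(l)}(t_l-z_m)$.
\item[(b)] The local algebra of the system \eqref{bae} at this solution is a direct summand of
$\bar V_\eta$, on which $\tilde K_m$ acts as multiplication by the same product.
\item[(c)] Admissible solutions whose points $t$ lie in distinct $S$-orbits give linearly independent
vectors $J(s,x)$. These vectors form a basis of $\bar V^*_\eta$ if and only if the ordinary Bethe
vectors $W'(t,z)$ form a basis of $(\bar V'_\eta)^*$.
\item[(d)] Every element of $\bar V_\eta^*$ is, for $x\in E^n$, a finite sum of elements
$\ell\bigl(\sum_\nu T^\nu W\bigr)$. Here $\ell$ is a linear form on the fiber at $z$ of
$\Hh'(\theta(s),z)$ for some $s\in E^r$, which need not be admissible.
\end{enumerate}
\end{cor}

\begin{proof}
An admissible point $c=(s,x)$ is separated, and all modules $\Nh(c)$, $\Nh_l(c)$ equal the ring of
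power series at $c$. By Theorem \ref{thm cartier}, the fiber of $\Hh(c)$ at $x$ is the local algebra
of \eqref{bae}. The stabilizer of $t$ in $S$ is trivial, because $\zeta_{ii}$ has a pole at zero. So
this algebra is the direct summand of $\Hc_x=\bar V_\eta$ supported on the orbit of $t$. Now
\eqref{Tp} gives (b).

By the formula for $\Sigma$, the form $J(s,x)$ is the projection onto this summand followed by the map
to its residue field. This gives (a) and the linear independence. The same argument shows that the
vectors $W'(t,z)$ are independent. So each family is a basis exactly when the number of orbits is
$\dim\bar V_\eta$. Part (d) is the transpose of the isomorphism $\Sigma:\Hc_x\to\Hc'_z$.
\end{proof}

\section{Step in the prime field}
\label{sec 6}

Assume that $a\in\F_p^\times$ and $\La\in\F_p^d$, with $N(\La)\ne0$. All zeros and poles of the
kernels now lie in $\F_pa$. Hence $T_l^{\,p}=\ka_{i(l)}^p$ for $l\le r$, and $T_{r+m}^{\,p}=1$.

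\begin{thm}
\label{thm res}
Let $\ka$ be regular. Let $x$ be a regular point with $x_m-x_{m'}\notin\F_p$ for $m\ne m'$. Then the
operators $\tilde K_m(x,a,\ka)$ are simultaneously conjugate to the operators $(\ka^{(m)})^p$.
Moreover, the qKZ connection is gauge equivalent over $\K(x)$ to the constant connection
$(\ka^{(m)})$.
\end{thm}

\begin{proof}
Decompose $V_\eta=\Hc_x$ according to the values of the $h_p(s_l)$, and consider germs in one summand.
Fix $m$. Let $Q$ consist of the letter $r+m$ and of the letters $l\le r$ with $h_p(s_l)=h_p(x_m)$.
Let $\beta_m$ be the sum of the roots $\al_{i(l)}$ over these $l$.

The kernels between $Q$ and its complement are invertible on the whole orbit. So every germ is a sum
of germs $G=\phi Z_\pi$ in which the letters of $Q$ come last. Move these letters to the front one at
a time by \eqref{rot}. A letter $l\le r$ does not change the class, and the letter $r+m$ applies
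$\TT_m$. Hence $\TT_m[G]=[\prod_{l\in Q}T_l\,G]$. Repeating this $p$ times, we find that $\tilde K_m$
acts on the summand as the scalar $\ka^{-p\beta_m}$.

Thus the operators $\tilde K_m$ are simultaneously diagonalizable, and their joint eigenvalues belong
to a finite set independent of $x$. The points $x$ under consideration form an irreducible variety,
so the multiplicities are constant. As all $x_m-x_{m'}$ tend to infinity, $\tilde K_m$ tends to
$(\ka^{(m)})^p$. This proves the first statement.

Each joint eigenspace over $\K(x)$ is preserved by the connection. On it, the connection
$(\ka^{\beta_m}K_m)$ has trivial $p$-curvature, so it defines a semilinear action of $(\Z/p\Z)^n$. By
Hilbert's Theorem 90, this action has a basis of invariant vectors. This proves the second statement.
\end{proof}

\begin{rem}
The regularity of $\ka$ cannot be dropped here. For $\ka=1$ and suitable $a\in\F_p^\times$, the
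$p$-curvature operators of the $\mathfrak{sl}_2$ connection differ from the identity, see \cite{MV}.
\end{rem}

\appendix

\section{Singular twists}
\label{app}

We prove Theorem \ref{thm int} in case (ii), using the notation of its proof. The differential of
$C$ commutes with symmetric polynomials in the $h_p(s_l)$. We show that the second page of the
spectral sequence is supported at the origin, and then apply the acyclicity lemma.

\subsection{The first page}

\begin{lem}
\label{lem fil}
For $k\ge1$, multiplication by $\pp_{i,k}$ raises the canonical order in $Y^-$ and in $B$ by at most
$k$. In each degree, the modules $\mc P$, $\on{gr}B$ and $E^1_j$ over symmetric polynomials have
finite filtrations whose quotients are, respectively, the components of
\[
\on{Sym}^q\n[u],\qquad \on{Sym}^q\n[u]\ox V_\gamma,\qquad
\on{Sym}^q\n_\ka[u]\ox{\textstyle\bigwedge^j}\n_\ka[u]\ox V_\gamma .
\]
On the quotients, $\pp_{i,k}$ acts as the derivation $f_\al u^m\mapsto\al^{(i)}f_\al u^{m+k}$ which is
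zero on $V_\gamma$.
\end{lem}

\begin{proof}
By Lemma \ref{lem lat}, the statements on $Y^-$ and $B$ can be checked in characteristic zero. On
$Y^-$, the operator $\pp_{i,k}$ is the derivation $f_{j,m}\mapsto\delta_{ij}f_{j,m+k}$. The PBW
variables are iterated commutators, so it raises the order by at most $k$. The element
$\pp_{i,k}f_{\al,m}-\al^{(i)}f_{\al,m+k}$ has loop order less than $m+k$. Hence its part of canonical
order $m+k+1$ is decomposable. We filter $\mc P$ by the powers of its augmentation ideal.

By \eqref{xi}, $\pp_{i,k}$ acts on $B=M_1\ox V(x)$ as a constant plus a linear combination $y$ of the
coefficients of $u^{-1},\dots,u^{-k-1}$ in the series $\log\xi_j(u)$. The order of $y$ is at most
$k+1$. By (Y3) and (Y4), the element $\Delta y-y\ox1-1\ox y$ has first factors of order at most $k$,
and its second factors decrease the degree in $V$. The term $1\ox y$ does not raise the order. So we
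filter $\on{gr}B$ first by the degree in $V$ and then as before.

The identification \eqref{E1} is compatible with derivations commuting with $\ka$, which act on forms
as Lie derivatives. This gives the statement on $E^1_j$.
\end{proof}

Each quotient of $E_j^1$ is a direct summand of a finite sum of rings $\K[u_1,\dots,u_{q+j}]$, and
these rings are finite over $\K[s]^S$. Therefore $E^1$ is a bounded complex of finitely generated
graded modules over $\K[s_1^p,\dots,s_r^p]^S$, and at the origin
\begin{equation}
\label{depth}
\on{depth}E^1_j\ge j .
\end{equation}

Let $s^0$ be a point of the support of $E^1$. Divide the letters $1,\dots,r$ into {\it clusters}
according to the values of the $s_l^0$. Let $\beta_0$ be the degree of the cluster with the value
zero, and let $\beta_1,\dots,\beta_q$ be the degrees of the other clusters. By Lemma \ref{lem fil},
\begin{equation}
\label{roots}
\beta_1,\dots,\beta_q\ \text{ are sums of positive roots of }\g_\ka .
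\end{equation}

\subsection{Rotation of a cluster}

Replace all filtered spaces by their Rees modules over $\K[\eps]$. We write an element $G$ of order
at most $k$, placed in degree $k$ of the Rees module, as the function $\eps^kG(s/\eps,x)$. In these
variables the kernels are $\zeta_{ij}(y/\eps)$ and $\psi_{m,i}(s/\eps-x_m)$, and the step is $a\eps$.
The Rees complex is linear over symmetric polynomials in
\[
w_l=s_l^p-(a\eps)^{p-1}s_l .
\]
Let $\hat C$ be its completion at the point $w=(s^0)^p$, $\eps=0$. The completion of $E^2$ at this
point is the module of chains $c\in\hat C$ with $dc\in\eps^2\hat C$, modulo those which lie in
$\eps\hat C+\eps^{-1}d\hat C$.

Let $Q$ be a cluster with a nonzero value, and put $T_Q=\prod_{l\in Q}T_l$. The operator $T_Q^{\,p}$ is
multiplication by a function of $w$ and $\eps$. The factors of this function which involve two
letters of $Q$ cancel. By \eqref{roots}, it is therefore a power series congruent to $1$ modulo
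$\eps^p$.

\begin{lem}
\label{lem hom}
The function $\eps^{-p}(T_Q^{\,p}-1)$ annihilates the completion of $E^2$ at $s^0$.
\end{lem}

\begin{proof}
We keep $x$ as variables, so that chains can be written as functions. All maps below are linear over
$\K[x]$, and $x$ is specialized at the end.

{\it Step 1. A cellular description of the complex.}
Divide $\R^r$ into cells by the hyperplanes $\omega_l\in\Z$ and $\omega_l-\omega_{l'}\in\Z$. Let
$\Z^r\rtimes S$ act on $\R^r$ and on functions, with $\e_l$ acting by $\omega\mapsto\omega-\e_l$ and by
$T_l$. A $j$-dimensional cell in $[0,1)^r$ is given by an ordered partition $P_0,\dots,P_j$ of the
letters $1,\dots,r$. The coordinates vanish on $P_0$, which may be empty, and they increase from
block to block. For $\omega$ in this cell, let $\mc L_\omega$ be the span of the functions
\[
b(s_{P_0},x)\,y_1(s_{P_1})\cdots y_j(s_{P_j})\prod_{k<k'}\ \prod_{l\in P_k,\ l'\in P_{k'}}\zeta_{ll'},
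\]
where $b$ and $y_k$ belong to the Rees modules of $B$ and $Y^-$. Define $\mc L_\omega$ for other
$\omega$ by equivariance.

Consider cellular chains with coefficients in $\mc L$. On passing to a face, the coefficient is
averaged over the stabilizer of the face. Up to factorials, averaging over a union of two adjacent
blocks is the shuffle product. When the block $P_j$ reaches $1$, the operator $\prod_{l\in P_j}T_l$
carries it to $0$, moves it to the front, and replaces $y_j$ by $\rho(y_j)$. Hence the coinvariants of
$\Z^r\rtimes S$ in this complex form the Rees complex of $C$.

To obtain $\hat C$, we replace $\mc L_\omega$ by the module $\hat{\mc L}_\omega$ of germs at $s=s^0$,
$\eps=0$, and we replace $S$ by the stabilizer $S^0$ of $s^0$.

{\it Step 2. The module $\hat{\mc L}_\omega$ is constant in the direction $\e_Q=\sum_{l\in Q}\e_l$.}
The kernels between $Q$ and all other letters are invertible germs congruent to $1$ modulo $\eps$.
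For a block $P$, the module of germs of $B$ is generated by the products
$b(s_{P\setminus Q},x)\,y(s_{P\cap Q})$. The same is true for $Y^-$. Indeed, by Nakayama's lemma it is
enough to check this on the quotients in Lemma \ref{lem fil}. There each factor $f_\al\phi(u)$ is
supported at a single point $u$, and $V_\gamma$ is supported at zero. The statement says that a
monomial is the product of its factors located at the value of $Q$ and of its other factors.

So for $\omega\in[0,1)^r$, the module $\hat{\mc L}_\omega$ is generated by the products $G'G''$. Here
$G'$ is formed from the blocks $P_k\cap Q$, with all factors in $Y^-$, and $G''$ is formed from the
blocks $P_k\setminus Q$. This description does not depend on how the two sequences of blocks
interlace. As $\omega$ moves along $\e_Q$, the first sequence changes only when its last block reaches
$1$. The product of the $T_l$ over this block moves it to the front, applies $\rho$ to its factor, and
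multiplies by an invertible germ. So it maps the old module onto the new one. This proves Step 2.

In particular, $T_Q$ acts on each $\hat{\mc L}_\omega$. It applies $\tau_a$ to the factors of $G'$ and
multiplies by a germ congruent to $1$ modulo $\eps$, by \eqref{roots}. Since $\tau_a$ is trivial on
$\mc P$, the operator $X=\eps^{-1}(T_Q-1)$ acts on $\hat{\mc L}_\omega$ and on $\hat C$.

{\it Step 3. The homotopy.}
Pass to the direct limit over invariant polyhedral subdivisions of $\R^r$. The coefficients are
constant on open cells, and an element which preserves an original cell fixes it pointwise. So this
does not change the homology modulo $\eps$, and it does not change $E^2$.

By Step 2, the prism operator
\[
h:\ \sigma\ox G\mapsto(\sigma+[0,1]\,\e_Q)\ox G
\]
is defined on polyhedral chains. It commutes with $\Z^r\rtimes S^0$, since $S^0$ preserves $Q$. In the
coinvariants, $(\sigma+\e_Q)\ox G=\sigma\ox T_QG$. Hence $dh+hd=T_Q-1=\eps X$.

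If $dc$ is divisible by $\eps^2$, then $Xc=\eps^{-1}dhc+\eps^{-1}hdc$ is zero in $E^2$. So $X$
annihilates $E^2$, and so does $X^p=\eps^{-p}(T_Q^{\,p}-1)$.
\end{proof}

\subsection{The support of the second page}

\begin{lem}
\label{lem supp}
The modules $E^2_j$ are supported at the origin.
\end{lem}

\begin{proof}
Suppose that a point $s^0\ne0$ is in the support. Let $c_1,\dots,c_q$ be the $p$-th powers of the
values of its nonzero clusters. They are distinct and nonzero. We have
$\prod_m\psi_{m,i}(u)=1+(\la,\al_i)u^{-1}+\cdots$, where $(\la,\al_i)$ is an integer. So for the $k$-th
cluster $Q$, the value of $\eps^{-p}(T_Q^{\,p}-1)$ at our point is
\[
h_p(1)\Bigl(\frac{(\la-\beta_0,\beta_k)}{c_k}-\sum_{j\ne0,k}\frac{(\beta_j,\beta_k)}{c_k-c_j}\Bigr).
\]
Here $h_p(1)=1-a^{p-1}\ne0$, since $a\notin\F_p^\times$. By Lemma \ref{lem hom}, the bracket vanishes
for each $k$. Multiply it by $c_k$ and sum over $k$. Put $\beta=\beta_1+\dots+\beta_q$, so that
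$\la-\beta_0=\mu+\beta$. We find that
\[
(\mu,\beta)+\frac12(\beta,\beta)+\frac12\sum_{k=1}^q(\beta_k,\beta_k)=0\quad\text{in }\K .
\]
By \eqref{roots} and the dominance of $\mu$, the left-hand side is a positive integer. It is bounded
in terms of $\la$ and $\eta_0$, so it divides the factorial included in $N$. This is a contradiction.
\end{proof}

\subsection{End of the proof}

The acyclicity lemma \cite[Lemme 1.8]{PS} concerns a bounded complex $\dots\to L_1\to L_0$ of finitely
generated modules over a Noetherian local ring. It says that if $\on{depth}L_j\ge j$ and $H_j$ has
finite length for all $j>0$, then $H_j=0$ for all $j>0$. By \eqref{depth} and Lemma \ref{lem supp}, we
obtain $E^2_j=0$ for $j>0$. Hence $\on{gr}\Hc_x=E^2_0$.

The differential of $E^1$ lowers the order by one. So the Hilbert series of $E_0^2$ with respect to
the order is $\sum_j(-y)^{-j}\on{Hilb}(E^1_j;y)$. By \eqref{E1}, this is the coefficient of $e^\eta$ in
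\[
\Bigl(\sum_\gamma\dim V_\gamma\,e^\gamma\Bigr)
\prod_{\al>0,\ \ka^\al=1}\ \prod_{k\ge0}\frac{1-y^ke^\al}{1-y^{k+1}e^\al}
=\Bigl(\sum_\gamma\dim V_\gamma\,e^\gamma\Bigr)\prod_{\al>0,\ \ka^\al=1}(1-e^\al).
\]
The right-hand side does not depend on $y$. So $E^2_0$ is concentrated in order zero.

The part of $E^1_0$ of order zero is $V_\eta$. The part of $E^1_1$ of order one is spanned by the
chains $(1\ox v)\ox f_\al$ with $\ka^\al=1$. The boundary of such a chain is $-1\ox f_\al v$. Therefore
$\Hc_x=E^2_0=\bar V_\eta$, and Theorem \ref{thm int} is proved. \qed

\end{document}
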